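\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sheet}[1]{%
  \foreach \x in {1,...,7}{
    \coordinate (m\x) at ({90+(\x-2.5)*360/7}:1.1);
    \draw[gray] ({90+(\x-3)*360/7}:1.221) -- ({90+(\x-2)*360/7}:1.221);
    \node at ({90+(\x-2.5)*360/7}:1.3) {\scriptsize $\x$};}
  \node at (0,-1.7) {$#1$};}

\begin{document}

\title[Two torsion generators: a short proof]{A Short Proof That Two Torsion Elements Generate the Extended Mapping Class Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Du's theorem that the extended mapping class group of a closed oriented surface of genus $g$ is generated by an involution and an element of order $4g+2$. One argument covers every $g\geq 3$. Beyond basic properties of Dehn twists, it uses only Humphries' generators and the fact that the mapping class group is perfect.
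\end{abstract}

\maketitle

\section{Introduction}

Write $S_g$ for a closed connected oriented surface of genus $g$. The isotopy classes of all its homeomorphisms form the extended mapping class group $\Mod^{\pm}(S_g)$. The classes that preserve the orientation form a subgroup of index two, the mapping class group $\Mod(S_g)$.

Building on work of Dehn and Lickorish, Humphries \cite{Hu} generated $\Mod(S_g)$ by $2g+1$ Dehn twists. Wajnryb \cite{Wa} showed that two elements suffice, and Korkmaz \cite{Ko} showed that one of the two may be a Dehn twist. As for torsion generators, Brendle and Farb \cite{BF} found a set of three, and Korkmaz \cite{Ko} found a set of two, both of order $4g+2$ when $g\geq3$.

For $\Mod^{\pm}(S_g)$, Stukow \cite{St} gave a generating set of three involutions. Du found two torsion generators, of orders $2$ and $4g+2$, first for $g\geq5$ \cite{Du1} and then, by separate computations, for $g=3$ and $g=4$ \cite{Du2}. Two torsion elements also suffice for $g=2$ \cite{Ha}, but not for $g=1$ \cite{Du2}. Pairs of other orders were found for $g\geq14$ by Altun\"oz, Pamuk and Y{\i}ld{\i}z \cite{APY}. The purpose of this note is to give a simpler proof of Du's result, for the same pair of generators.

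\begin{theorem}[Du]\label{intro}
If $g\geq3$, then $\Mod^{\pm}(S_g)$ is generated by an element of order $2$ and an element of order $4g+2$.
\end{theorem}

The proofs in \cite{Du1,Du2}, like the one in \cite{Ko} on which they are modelled, contain two long computations. The first follows a curve through a product of twists whose length grows with $g$, and it depends on the parity of $g$. The second reaches the curves of a lantern one at a time. In both, each twist has to be paired with an opposite twist about an auxiliary disjoint curve, which is why low genus needs separate treatment. We replace the first computation by smoothing two crossings and noting that $4$ is invertible modulo $2g+1$. We replace the second, and all the auxiliary curves, by a short lemma on perfect groups. No result of \cite{Du1,Du2,Ko} is used.

\section{Preliminaries}

\textbf{Notations:}

(a) Maps are composed from right to left.

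(b) A curve is a simple closed curve, named by a lower case letter. The same letter in upper case is the right Dehn twist about it.

(c) Throughout, $g\geq3$ and $n=2g+1$.

\medskip

We need three textbook results. The first is in Sections 3.1 and 3.3 of \cite{FM}.

\begin{lemma}\label{twist}
Let $u,v$ be curves on $S_g$.
\begin{enumerate}
\item If $\varphi(u)=v$, then $\varphi U\varphi^{-1}$ is $V$ or $V^{-1}$, according as the homeomorphism $\varphi$ preserves or reverses the orientation.
\item If $u$ and $v$ are disjoint, then $U$ and $V$ commute.
\item If $u$ and $v$ meet in a single point and cross there, then the two smoothings of this crossing are isotopic to $U(v)$ and $U^{-1}(v)$.
\end{enumerate}
\end{lemma}

A \emph{chain} is a sequence of curves in which consecutive terms cross once and all other pairs are disjoint.

\begin{theorem}[Humphries \cite{Hu}]\label{humphries}
Let $a_1,\dots,a_{2g}$ be a chain on $S_g$, and let $b$ be a boundary component of a regular neighbourhood of $a_1\cup a_2\cup a_3$. Then $A_1,\dots,A_{2g},B$ generate $\Mod(S_g)$.
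\end{theorem}

This describes the usual picture in words: any two chains of length $2g$ differ by a homeomorphism \cite[Section 1.3]{FM}, and the hyperelliptic involution of the chain exchanges the two choices of $b$.

\begin{theorem}[Powell \cite{Po}; see {\cite[Theorem 5.2]{FM}}]\label{perfect}
For $g\geq3$ the group $\Mod(S_g)$ is perfect, that is, it has no nontrivial abelian quotient.
\end{theorem}

Indeed, the twists about nonseparating curves have a common image $h$ in the abelianization, and $h$ generates it. A lantern relation among seven nonseparating curves gives $4h=3h$.

We will use perfectness through the following lemma.

\begin{lemma}\label{group}
Let $\Gamma$ be a perfect group generated by $s$ and $t$. If $t$ commutes with $sts^{-1}$, then $\Gamma$ is generated by $s$ and $t^{-1}st$.
\end{lemma}

\begin{proof}
For $k\in\Z$ put $t_k=s^kts^{-k}$. Then $t_k$ commutes with $t_{k+1}$. Let $N$ be the subgroup generated by the elements
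\[
d_k=t_k^{-1}t_{k+1}=t_{k+1}t_k^{-1}\qquad(k\in\Z).
\]
Since $d_k=s^k(t^{-1}st)s^{-k-1}$, it is enough to show that $N=\Gamma$. Telescoping the two expressions for $d_k$, we see that $N$ contains $t_i^{-1}t_j$ and $t_it_j^{-1}$ for all $i,j$. So it contains
\[
t\,d_k\,t^{-1}=(t_0t_k^{-1})(t_{k+1}t_0^{-1})
\quad\text{and}\quad
t^{-1}d_k\,t=(t_0^{-1}t_{k+1})(t_k^{-1}t_0).
\]
Also $sd_ks^{-1}=d_{k+1}$. Hence $N$ is normal. It contains $d_0=t^{-1}sts^{-1}$, so $\Gamma/N$ is abelian, and therefore trivial.
\end{proof}

\textbf{The surface.}
Take two copies $P^+$ and $P^-$, called \emph{sheets}, of a regular $n$-gon whose sides are numbered counterclockwise by $\Z/n$. For each $i$, glue side $i$ of $P^+$ to side $i$ of $P^-$, reversing its direction. As $n$ is odd, all the vertices become one point $p$. We get a closed oriented surface of Euler characteristic $1-n+2=2-2g$, which we take as $S_g$.

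Let $m_i$ be the midpoint of side $i$. For $i\neq j$, let $[i,j]^{\pm}$ be the straight chord joining $m_i$ and $m_j$ in $P^{\pm}$. Two distinct chords meet away from their endpoints only if they lie in the same sheet and their endpoints alternate around it. At $m_i$, write $j^{\pm}$ for the direction of $[i,j]^{\pm}$. The cyclic order of these directions around $m_i$ is
\begin{equation}\label{order}
(i+1)^+,\ (i+2)^+,\ \dots,\ (i-1)^+,\ (i+1)^-,\ (i+2)^-,\ \dots,\ (i-1)^-.
\end{equation}
Two curves through $m_i$ cross there if their directions alternate in \eqref{order}. Otherwise they can be pushed apart near $m_i$.

\medskip

\textbf{The curves.}
Define (see Figure~\ref{fig})
\begin{gather*}
c_{i,j}=[i,j]^+\cup[i,j]^-,\qquad a_i=c_{i,i+1},\\
b=[1,2]^+\cup[2,3]^-\cup[3,4]^+\cup[4,1]^-.
\end{gather*}
For distinct $i,j,k$, the curves $c_{i,j}$ and $c_{j,k}$ meet only at $m_j$, where they cross by \eqref{order}. In particular $a_1,\dots,a_{2g}$ is a chain.

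Walk along the graph $a_1\cup a_2\cup a_3$, leaving each $m_i$ by the edge of the graph that follows the edge of arrival in the order \eqref{order}. Such a walk runs parallel to a boundary component of a regular neighbourhood of the graph. Starting with $[1,2]^+$, it is
\[
[1,2]^+,\ [2,3]^-,\ [3,4]^+,\ [4,3]^-,\ [3,2]^-,\ [2,1]^-.
\]
The last three chords straighten in $P^-$ to $[4,1]^-$, which turns the walk into $b$. So Theorem~\ref{humphries} applies to our curves $a_1,\dots,a_{2g},b$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\sheet{P^+}
\draw[very thick] (m1)--(m2) (m3)--(m4);
\draw[thick,dashed] (m1)--(m5);
\end{scope}
\begin{scope}[xshift=3cm]
\sheet{P^-}
\draw[very thick] (m2)--(m3) (m4)--(m1);
\draw[thick,dashed] (m1)--(m5);
\end{scope}
\begin{scope}[xshift=6.8cm]
\sheet{P^+}
\draw[very thick] (m1)--(m2) (m3)--(m4);
\draw[thick,dashed] (m4)--(m5) (m6)--(m3);
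\end{scope}
\begin{scope}[xshift=9.8cm]
\sheet{P^-}
\draw[very thick] (m2)--(m3) (m4)--(m1);
\draw[thick,dashed] (m3)--(m4) (m5)--(m6);
\end{scope}
\end{tikzpicture}
\caption{The case $g=3$. The solid curve is $b$. The dashed curve is $c_{1,5}$ on the left and $\sigma^{n+2}(b)$ on the right.}
\label{fig}
\end{figure}

\textbf{The periodic map.}
Let $\sigma$ rotate both sheets by $2\pi/n$ and exchange them. It preserves the orientation, and
\[
\sigma\bigl([i,j]^{\pm}\bigr)=[i+1,j+1]^{\mp}.
\]
Its mapping class has order exactly $2n=4g+2$. Indeed, $\sigma^{2n}=1$, and $\sigma$ cyclically permutes the $n$ curves $a_i$, which are distinguished by their intersection numbers with one another. Finally, $\sigma^n$ reverses the direction of the nonseparating curve $a_1$, so it acts nontrivially on homology.

\section{The main result and the proof}

Let $\tau$ map each sheet to itself by the reflection that takes side $i$ to side $5-i$. This is an orientation-reversing involution of $S_g$ with
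\[
\tau\sigma\tau=\sigma^{-1},\qquad \tau(b)=b.
\]
Lemma~\ref{twist}(1) gives $\tau B\tau=B^{-1}$, so the orientation-reversing class $\tau B$ has order $2$. Thus Theorem~\ref{intro} follows from the next statement.

\begin{theorem}\label{main}
For every $g\geq3$, the elements $\sigma$ and $\tau B$ generate $\Mod^{\pm}(S_g)$.
\end{theorem}

\begin{remark}
Cut each sheet along the segments from its centre to the points $m_i$. The $2n$ pieces fit together around $p$ into a $(4g+2)$-gon with opposite sides identified. There $\sigma$ is the rotation by one step and $\tau$ is the reflection preserving $b$. This is how the generators are described in \cite{Du1,Du2}.
\end{remark}

\begin{remark}
The two complements noted in \cite{Du1} also follow, for all $g\geq3$. First, the three orientation-reversing involutions $\tau$, $\tau\sigma$, $\tau B$ generate $\Mod^{\pm}(S_g)$. Second, Theorem~\ref{main} remains true with $p$ as a marked point. Our maps fix $p$, our curves and isotopies avoid it, and Theorems~\ref{humphries} and \ref{perfect} hold with one marked point (see \cite{Jo} for the former).
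\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
We show in turn:

Step 1. $\langle\sigma,B\rangle=\Mod(S_g)$.

Step 2. $\langle\sigma,B^{-1}\sigma B\rangle=\Mod(S_g)$.

Step 3. $\langle\sigma,\tau B\rangle=\Mod^{\pm}(S_g)$.

\medskip
\emph{Proof of Step 1.}
Put $K=\langle\sigma,B\rangle$. By Lemma~\ref{twist}(1), the set of curves whose twists lie in $K$ is invariant under $K$.

The curves $b$ and $c_{1,5}$ meet only at $m_1$. They cross there, since their directions occur in the order $2^+,5^+,4^-,5^-$. Smooth the crossing by joining the two chords in $P^+$ to each other, and likewise the two in $P^-$. After straightening, the result is
\[
[5,2]^+\cup[2,3]^-\cup[3,4]^+\cup[4,5]^-=\sigma(b).
\]
So $B^{\pm1}(c_{1,5})=\sigma(b)$ for one choice of sign, by Lemma~\ref{twist}(3). Hence $C_{1,5}\in K$. Conjugating by powers of $\sigma$, we get $C_{i,i+4}\in K$ for all $i$.

For distinct $i,j,k$, the same smoothing at $m_j$ turns $c_{i,j}\cup c_{j,k}$ into $c_{i,k}$. So $c_{i,k}=C_{i,j}^{\pm1}(c_{j,k})$, and if $K$ contains $C_{i,j}$ and $C_{j,k}$, then it contains $C_{i,k}$. In other words,
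\[
i\sim j\quad\Longleftrightarrow\quad i=j\ \text{ or }\ C_{i,j}\in K
\]
is an equivalence relation on $\Z/n$. Since $i\sim i+4$ for all $i$ and $n$ is odd, it has only one class. Thus $K$ contains every $A_i=C_{i,i+1}$ as well as $B$, and $K=\Mod(S_g)$ by Theorem~\ref{humphries}.

\medskip
\emph{Proof of Step 2.}
Put $s=\sigma^{n+2}$. As $n+2$ is prime to $2n$, we have $\langle s\rangle=\langle\sigma\rangle$. So $s$ and $B$ generate $\Mod(S_g)$, by Step 1. Since $n\geq7$, the curve
\[
s(b)=[3,4]^-\cup[4,5]^+\cup[5,6]^-\cup[6,3]^+
\]
meets $b$ only at $m_3$ and $m_4$. At $m_3$ the directions $2^-,4^+$ of $b$ are consecutive in \eqref{order}. At $m_4$ the directions $3^-,5^+$ of $s(b)$ are consecutive. So neither point is a crossing, and the two curves can be made disjoint. Hence $B$ commutes with $sBs^{-1}$. Theorem~\ref{perfect} and Lemma~\ref{group} now give
\[
\Mod(S_g)=\langle s,B^{-1}sB\rangle=\langle\sigma,B^{-1}\sigma B\rangle.
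\]

\medskip
\emph{Proof of Step 3.}
The group $\langle\sigma,\tau B\rangle$ contains
\[
(\tau B)^{-1}\sigma^{-1}(\tau B)=B^{-1}\sigma B.
\]
By Step 2 it contains the index two subgroup $\Mod(S_g)$. It also contains the orientation-reversing class $\tau B$, so it is all of $\Mod^{\pm}(S_g)$.
\end{proof}

\begin{remark}
The generators, and the use of the dihedral relation in Step 3, are due to Du \cite{Du1}. The statements of Steps 1 and 2 are in substance two theorems of Korkmaz \cite{Ko}; what this note contributes is their short proofs. The double polygon is familiar from the work of Veech \cite{Ve}. The relation among $c_{i,j}$, $c_{j,k}$ and $c_{i,k}$ is the lift of a relation among the band generators of the braid group, due to Birman, Ko and Lee \cite{BKL}. Applying perfectness to the normal closure of an element $UV^{-1}$ is a known device, used systematically by Lanier and Margalit \cite{LM}. The point of Lemma~\ref{group} is that the conjugates by powers of $s$ already generate a normal subgroup.
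\end{remark}

\end{document}
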